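\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9.6in},centering,a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Helically symmetric, asymptotically flat solutions\\ of the Einstein--elastic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigidly rotating body that is not axisymmetric is expected to lose energy through gravitational waves, and it has been an open problem whether general relativity admits rotating states whose only continuous symmetry is helical. We construct such states for elastic matter with any prescribed stable isotropic stored energy. The spacetimes are asymptotically flat and contain neither incoming nor outgoing radiation: for a suitable distribution of the rest mass, the field outside the matter is exactly a Kerr metric. The examples include triaxial ellipsoids, and binaries on circular Kepler orbits inside a hollow shell.
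\end{abstract}

\section{Introduction}

Newtonian gravity has many steady rotating states that are not axisymmetric, among them the Jacobi ellipsoids and binaries on circular orbits; see \cite{BS08} for elastic binaries. Such a state is invariant neither under time translations nor under rotations, but only under the helical combination $\partial_t+\Omega\partial_\phi$. In general relativity, Andersson, Beig and Schmidt constructed static elastic bodies without symmetry \cite{ABS08} and rotating elastic bodies that are stationary and axisymmetric \cite{ABS10}. The existence of helically symmetric rotating states is listed as an open problem in \cite{A14}. The obstacle is radiation. A triaxial body or a binary should spin down unless it is driven by incoming waves, and these would carry infinite energy. For this reason, helical solutions have been expected to exist only if asymptotic flatness is given up \cite{ABS10,BS09,K04}. The closest existence results concern scalar models of gravity on Minkowski space with equal amounts of incoming and outgoing radiation \cite{BHS07,BS09}; the one for elastic bodies \cite{BS09} is conditional on a differentiability conjecture. In this paper, we prove that helically symmetric states exist for the full Einstein--elastic system, and that they can be asymptotically flat.

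There are several reasons to care about this question. Helical symmetry underlies the quasi-equilibrium models of binaries in numerical relativity \cite{BD92,FUS02}. Next, the classification of isometry groups of asymptotically flat spacetimes by Beig and Chru\'sciel \cite[\S3]{BC97} leaves open whether a spacetime can have a single Killing field of helical type. Finally, time-periodic spacetimes that are vacuum and sufficiently regular near infinity must be stationary there \cite{AS18,BST10}, so the question is whether the time dependence of a rotating source can be hidden completely from distant observers. We stress that it is essential to fix a matter model. If the stress-energy tensor may simply be read off from the metric, then any small helically symmetric perturbation inside a static star gives an example.

Our matter model is that of \cite{ABS08,ABS10}, in units where the speed of light is one. A configuration is a map $f$ from the world tube of the matter into Euclidean $\R^3$ such that the kernel of $df$ is spanned by a unit timelike vector $\mathbf u$. With $H^{AB}=g^{\alpha\beta}\partial_\alpha f^A\partial_\beta f^B$ and $n=\sqrt{\det H}$, the energy density and the stress are
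\begin{equation}\label{E:matter}
\rho=n\,\bigl(\mu\circ f+W(H)\bigr),\qquad
\sigma_{\alpha\beta}=2n\,\frac{\partial W}{\partial H^{AB}}\,\partial_\alpha f^A\,\partial_\beta f^B .
\end{equation}
Here $\mu>0$ is the rest mass density of the relaxed material, which may vary from point to point. The stored energy $W$ is given in advance and is the same everywhere; there is no prestress.
\begin{enumerate}
\item[(A1)] $W$ is smooth near the identity matrix and invariant under conjugation by $O(3)$. Moreover, $W(\Id)=0$, $DW(\Id)=0$, and $D^2W(\Id)$ is positive definite.
\end{enumerate}
We use coordinates $(t,x)\in\R\times\R^3$ that rotate with the matter. Thus $g$ and $f$ do not depend on $t$, the helical field is $\partial_t$, and the world tube is $\R\times B$ for a bounded open set $B$. The field equations are
\begin{equation}\label{E:einstein}
\Ein(g)=8\pi G\,1_B\,(\rho\,\mathbf u\otimes\mathbf u+\sigma),
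\end{equation}
where $\Ein$ is the Einstein tensor. Since $\rho$ jumps at $\partial B$, the natural regularity of $g$ is $C^{1,1}$. For such metrics, \eqref{E:einstein} implies the equations of motion of the material and the vanishing of the traction on $\partial B$, by the Bianchi identity \cite[\S3]{A14}.

The matter lies in a domain $D\supset B$ of the following type. All ellipsoids centred at $0$ and aligned with the coordinate axes are allowed, and $D$ need not be convex.
\begin{enumerate}
\item[(A2)] $D=\{\varphi<0\}$ with $\varphi(x)=x_3^2-q(x_1,x_2)$, where $q\in C^\infty(\R^2)$, $q(0)>0$, $dq\neq0$ on $\{q=0\}$, and $\{q\ge0\}$ is diffeomorphic to a closed disc.
\end{enumerate}
We also need a Newtonian density from which to start.
\begin{enumerate}
\item[(A3)] $\rho_0\in C^\infty(\overline B)$ is strictly positive and even in $x_3$, and there are constants $M$ and $I$ such that
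\begin{equation}\label{E:centred}
\int_B\rho_0\,b\,dx=M\,b(0)+\frac I4\,\Delta b(0)
\quad\text{whenever $\Delta^2b=0$ near $\overline D$.}
\end{equation}
\end{enumerate}
Taking $b=1$ and $b=x_1^2+x_2^2$ shows that $M>0$ is the mass and $I>0$ the moment of inertia. Given $G>0$ and $\Omega\ne0$, we denote by $g^K$ the Kerr metric with parameters
\[
m=GM,\qquad a=\Omega I/M,
\]
written in the coordinates \eqref{E:coords} below, which rotate with angular velocity $\Omega$. Our small parameter is
\[
\kappa:=G+\Omega^2 .
\]
By scaling, small $G$ is equivalent to a small body at a fixed value of the gravitational constant.

\begin{Thm}\label{T:body}
Let $B=D$, assume (A1)--(A3), and let $\ell\ge2$ be an integer. There are $\kappa_0,C>0$ such that, whenever $G>0$, $\Omega\ne0$ and $\kappa\le\kappa_0$, equation \eqref{E:einstein} has a $t$-independent solution $(g,f,\mu)$ on $\R^4$ with the following properties.
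\begin{enumerate}
\item[(i)] The metric is of class $C^{1,1}$, and of class $C^\ell$ up to $\partial B$ from either side. The map $f$ is a $C^\ell$ embedding of $\overline B$, and $\mu$ is positive and of class $C^\ell$.
\item[(ii)] $g=g^K$ outside $\R\times D$. In particular, the spacetime is asymptotically flat and does not radiate.
\item[(iii)] The $C^\ell(\overline B)$ norms of $f-\id$, $\rho-\rho_0$ and $\sigma$ are at most $C\kappa$. The spacetime is globally hyperbolic and satisfies the dominant energy condition.
\item[(iv)] If $B$ is not invariant under all rotations about the $x_3$-axis, then every Killing field is a constant multiple of the helical field $\partial_t$. Thus the spacetime is neither stationary nor axisymmetric.
\end{enumerate}
\end{Thm}

Our second result concerns systems of homogeneous bodies that are in relative equilibrium in the Newtonian theory.
\begin{enumerate}
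\item[(A4)] $B_1,\dots,B_N$ are bounded connected smooth domains, each invariant under $x_2\mapsto-x_2$ and under $x_3\mapsto-x_3$. Their closures are disjoint, and the union of the closures has connected complement. The constants $\mu_1,\dots,\mu_N,\lambda>0$ are such that $V_{\rm in}:=-|x|^{-1}*\sum_j\mu_j1_{B_j}$ satisfies
\[
\int_{B_j}(\partial_1V_{\rm in}-\lambda x_1)\,dx=0,\qquad j=1,\dots,N.
\]
\end{enumerate}
The main example is a pair of balls on the $x_1$-axis with masses $M_1,M_2$, centres a distance $d$ apart, and centre of mass at $0$. Here (A4) is Kepler's law $\lambda=(M_1+M_2)/d^3$. Another example is a single homogeneous triaxial ellipsoid.

\begin{Thm}\label{T:binary}
Assume (A1) and (A4), and let $\ell\ge2$ be an integer. Let $B_0=\{r_1<|x|<r_2\}$ be any shell with $\overline B_1,\dots,\overline B_N\subset\{|x|<r_1\}$, and set $D=\{|x|<r_2\}$ and $B=B_0\cup\dots\cup B_N$. There is a density $\rho_0$ satisfying (A3) such that, for all small $G>0$ and $\Omega^2=\lambda G$, equation \eqref{E:einstein} has a $t$-independent solution with properties (i)--(iv) and with $\mu\equiv\mu_j$ on $f(B_j)$ for $j=1,\dots,N$.
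\end{Thm}

Thus two homogeneous bodies can orbit each other forever in an asymptotically flat spacetime, separated by vacuum from each other and from a co-rotating shell that cancels their radiation.

The theorems also provide sources for the Kerr metric that are made of a prescribed material, whereas interior solutions such as \cite{HH17} obtain the matter from an ansatz for the metric. Bonga and Yang \cite{BY21} matched the Kerr multipoles in axisymmetry at Newtonian order, described how to adjust the density at the first post-Newtonian order, and left the fully relativistic problem open.

Condition \eqref{E:centred} consists of infinitely many constraints, so we check at once that it is compatible with positivity.

\begin{Lem}\label{L:seed}
(a) If $B=D$ satisfies (A2), then there is a density $\rho_0$ satisfying (A3).

(b) In the setting of Theorem~\ref{T:binary}, there is a density $\rho_0$ satisfying (A3) that is even in $x_2$, equals $\mu_j$ on $B_j$ for $j\ge1$, and has a potential $-|x|^{-1}*\rho_0$ that differs from $V_{\rm in}$ by a constant on $\{|x|<r_1\}$.
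\end{Lem}

\begin{proof}
Call a function on $D$ centred if it satisfies \eqref{E:centred} for some real $M,I$. The mean of a biharmonic function $b$ over the sphere of radius $r$ about $y$ is $b(y)+r^2\Delta b(y)/6$. Hence radial functions supported in a ball about $0$ within $\overline D$ are centred.

(a) Let $D'$ be the set of points at which some nonnegative centred function in $C_c^\infty(D)$ is positive. It is open and contains $0$. Let $\rho'$ be such a function with $\rho'(y)>0$, and consider a closed ball in $D$ with centre $y$. Let $\alpha$ be smooth, radial about $y$, positive inside the ball and zero outside. Choose $\beta$ smooth, radial about $y$ and supported in a small closed ball on which $\rho'>0$, with the same integrals as $\alpha$ against $1$ and $|x-y|^2$. Then $\alpha-\beta$ annihilates biharmonic functions. For small $\tau>0$, the function $\rho'+\tau(\alpha-\beta)$ is therefore centred, nonnegative, and positive inside the given ball. It follows that $D'$ is closed in $D$, so $D'=D$.

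The function $\rho_1=\Delta^2(\varphi^4)$ annihilates biharmonic functions by Green's formula, and it equals $24|\nabla\varphi|^4>0$ on $\partial D$. Since $D'=D$, there is a nonnegative centred $\rho_2\in C_c^\infty(D)$ that is positive on the compact subset $\{\rho_1\le0\}$ of $D$. We let $\rho_0$ be the part of $\rho_1+\Lambda\rho_2$ that is even in $x_3$, with $\Lambda$ large.

(b) Let $S=|x|*\sum_{j\ge1}\mu_j1_{B_j}$, so that $\Delta S=-2V_{\rm in}$. Choose a radial $\eta\in C_c^\infty(D)$ equal to $1$ near $\{|x|\le r_1\}$, and set $\rho_1=-\Delta^2(\eta S)/8\pi$. This function annihilates biharmonic functions, is smooth on $\overline B_0$, and equals $\sum_{j\ge1}\mu_j1_{B_j}$ for $|x|\le r_1$. Its potential is $-\Delta(\eta S)/2$, which equals $V_{\rm in}$ there. The function $1_{B_0}$ is centred and has constant potential in the cavity, so we can take $\rho_0=\rho_1+\Lambda1_{B_0}$ with $\Lambda$ large.
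\end{proof}

We now explain the proof of the theorems. The helically reduced equations change type at the light cylinder, where $\partial_t$ becomes null. We avoid this region by prescribing the Kerr metric outside $D$. What remains is an elliptic system in $D$ with both Dirichlet and Neumann data given on $\partial D$, and we meet the infinitely many surplus conditions by treating $\mu$ as an unknown. Matching at the edge of the support, with the missing freedom supplied by a coefficient of suitably low regularity, was used in \cite{DMS11} to preserve embedded eigenvalues. Matching to an exact exterior solution through an underdetermined equation is also familiar from initial data gluing \cite{C00}.

The main difficulty is that one scalar function has to cancel both the mass and the current multipoles. The latter are governed by the equation for the twist potential, which the density enters only through the derivative of the gravitational potential along a vector field $X\approx e_3$. This field depends on the solution and is tangent to $\partial D$ along the equator. We solve the twist equation near $\partial D$ as a transport equation along $X$, using the reflection symmetry to match at both ends of each orbit. This costs one derivative compared with an elliptic estimate. We can afford the loss because the equation for the spatial metric contains neither the density nor second derivatives of the potential.

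Section~\ref{S:formulation} contains the reduced equations, and section~\ref{S:far} the expansion of the Kerr metric in the rotating frame. The linear problems for the twist and the stress are solved in sections~\ref{S:twist} and~\ref{S:stress}. In section~\ref{S:matching}, we carry out the nonlinear matching and prove both theorems. Section~\ref{S:conclusions} lists some remaining questions.

\section{Co-rotating formulation}\label{S:formulation}

Near $\overline D$, the field $\partial_t$ is timelike, and we write
\begin{equation}\label{E:metric}
g=-e^{2U}(dt+A)^2+e^{-2U}h,
\end{equation}
where $U$ is a function, $A$ a one-form and $h$ a Riemannian metric, all depending on $x$ only. Then $\mathbf u=e^{-U}\partial_t$ and $H^{AB}=e^{2U}h^{ij}\partial_if^A\partial_jf^B$, and $\sigma$ is a spatial tensor that does not involve $\mu$. We set $\vartheta:=e^{-2U}\rho+\tr_h\sigma$.

We use the standard reduction with respect to a timelike Killing field; see \cite[(2.17)]{ABS10}, where the momentum density $\tau_i$ vanishes in our case. It states that \eqref{E:einstein} holds if and only if $e^{4U}{*_h}dA$ is closed and the twist potential $w$, defined by
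\begin{equation}\label{E:twistdef}
2\Omega\,dw=-e^{4U}{*_h}dA,
\end{equation}
satisfies
\begin{align}
\cP(U,w,h)&:=\Delta_hU+2\Omega^2e^{-4U}|dw|_h^2=4\pi G\,1_B\,\vartheta,\label{E:P}\\
\cE(U,w,h)&:=\Ein(h)-\Theta=8\pi G\,1_B\,\sigma,\label{E:E}
\end{align}
where
\[
\Theta:=2\bigl(dU\otimes dU-\tfrac12|dU|_h^2h\bigr)+2\Omega^2e^{-4U}\bigl(dw\otimes dw-\tfrac12|dw|_h^2h\bigr).
\]
For $C^{1,1}$ fields, these equations are understood almost everywhere. We take $w$ as an unknown in place of $A$. The condition for \eqref{E:twistdef} to be solvable for $A$ is the twist equation
\begin{equation}\label{E:T}
\cT(U,w,h):=\Delta_hw-4\langle dU,dw\rangle_h=0.
\end{equation}
Differentiating $\Theta$ gives the identity
\begin{equation}\label{E:divTheta}
\dv_h\Theta=2\cP\,dU+2\Omega^2e^{-4U}\cT\,dw .
\end{equation}

We prove the two theorems together. For Theorem~\ref{T:binary}, we take $\rho_0$ from Lemma~\ref{L:seed}(b), denote the cavity by $Q=\{|x|<r_1\}$ and its empty part by $E=Q\setminus(\overline B_1\cup\dots\cup\overline B_N)$, and let $\Gamma$ be the group generated by the reflections in $x_2$ and $x_3$. For Theorem~\ref{T:body}, we set $N=0$, $B_0=D$ and $Q=E=\emptyset$, and $\Gamma$ is generated by the reflection in $x_3$ alone; all statements about $Q$ are then void. A tensor field is called \emph{even} if it is invariant under $\Gamma$, and \emph{odd} if it transforms with the same signs as $x_3$. Thus the vector field $e_3$ is odd. The fields $U$, $h$ and $f-\id$ will be even, and $w$ will be odd.

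Fix $s=\ell+3$. We write $\cH^j$ for the space of fields on $D$ that belong to $H^j$ on each of the pieces $B_0,\dots,B_N,E$, and $\cH^j(Q)$ for the corresponding space on $Q$. These are Banach algebras for $j\ge2$. Corrections that leave the Cauchy data on $\partial D$ unchanged lie in
\[
\cK^j:=\cH^j\cap H_0^2(D).
\]
For $j\ge4$, elements of $\cK^j$ extend by zero to $C^{1,1}$ fields on $\R^3$. We denote by $\Delta^{-1}F$ the convolution of $-1/(4\pi|x|)$ with the extension of $F$ by zero. Let $O$ be the complement of $\overline D$ in a large open ball about $0$. By the regularity theory for transmission problems \cite[Chapter~4]{M00},
\begin{equation}\label{E:transmission}
F\in\cH^j\quad\Longrightarrow\quad\Delta^{-1}F\in H^2_{\rm loc}(\R^3)\cap\cH^{j+2}\cap H^{j+2}(O),
\end{equation}
with the corresponding bounds. Since $\overline D$ is contractible, Alexander duality shows that $O$ is connected and that closed one-forms on $O$ are exact.

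Finally, we fix two even cutoff functions. The first, $\zeta\in C^\infty(\R^3)$, equals $1$ near $\R^3\setminus D$ and vanishes near $\{0\}\cup\overline Q$. The second, $\eta\in C_c^\infty(D)$, equals $1$ near $\supp(1-\zeta)$.

\section{The Kerr metric as far field}\label{S:far}

In Boyer--Lindquist coordinates, with $\Sigma=r^2+a^2\cos^2\theta$, the Kerr metric is
\[
g^K=-dt^2+\Sigma\Bigl(\frac{dr^2}{r^2-2mr+a^2}+d\theta^2\Bigr)+(r^2+a^2)\sin^2\theta\,d\phi^2+\frac{2mr}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2 .
\]
We pass to the rotating coordinates $(t,x)$ given by
\begin{equation}\label{E:coords}
x_1+ix_2=\sqrt{(r-m)^2+a^2}\,\sin\theta\,e^{i\phi'},\qquad x_3=(r-m)\cos\theta,\qquad\phi'=\phi-\Omega t.
\end{equation}
Let $\mathcal A$ be a closed spherical shell about $0$ that contains $\overline O$ and $\overline D\cap\supp\zeta$ but not $0$. For small $(G,\Omega)$, we can write $g^K$ on $\R\times\mathcal A$ in the form \eqref{E:metric}, with fields $U^K,A^K,h^K$ that are smooth in $(x,G,\Omega)$. At $G=0$ we obtain Minkowski space in a rotating frame. With $\varpi^2=x_1^2+x_2^2$, its fields are
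\[
e^{2U_\Omega}=1-\Omega^2\varpi^2,\qquad
A_\Omega=-\Omega e^{-2U_\Omega}\varpi^2d\phi',\qquad
h_\Omega=e^{2U_\Omega}(d\varpi^2+dx_3^2)+\varpi^2d\phi'^2,
\]
and \eqref{E:twistdef} gives $w=x_3$. These fields are smooth on $\overline D\cup\mathcal A$, and $\cP$, $\cE$ and $\cT$ all vanish at $(U_\Omega,x_3,h_\Omega)$.

\begin{Lem}\label{L:kerr}
The fields $U^K$ and $h^K$ are even, and $g^K$ has an odd twist potential $w^K$ on $\mathcal A$. We have
\[
U^K=U_\Omega+GV^K,\qquad w^K=x_3+G\chi^K,\qquad h^K=h_\Omega+Gk^K,
\]
where $(V^K,\chi^K,k^K)=(V_*,\chi_*,0)+\mathcal O(\kappa)$ in every $C^j(\mathcal A)$, and
\[
V_*=-\frac M{|x|},\qquad\chi_*=-2M\frac{x_3}{|x|}+I\frac{x_3}{|x|^3}.
\]
\end{Lem}

\begin{proof}
The maps $x_3\mapsto-x_3$ and $(t,x_2)\mapsto(-t,-x_2)$ are isometries of $g^K$. Hence $U^K$ and $h^K$ are even, and the right-hand side of \eqref{E:twistdef} is odd. It is closed because $g^K$ is a vacuum metric, so it has a unique odd primitive on the simply connected set $\mathcal A$. The metric is also unchanged by $(t,\Omega,a)\mapsto(-t,-\Omega,-a)$ at fixed $x$. Therefore $U^K$, $h^K$, $A^K/\Omega$ and $w^K$ are smooth in $(x,G,\Omega)$ and even in $\Omega$. The same is then true of $V^K$, $\chi^K$ and $k^K$, and it remains to find their values at $G=\Omega=0$.

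At $\Omega=0$ we have $r=|x|+m$, and with $F=1-2m/r$,
\[
e^{2U^K}=F,\qquad h^K=dr^2+r^2F\,(d\theta^2+\sin^2\theta\,d\phi'^2),\qquad r^2F=|x|^2-m^2 .
\]
This gives the values of $V^K$ and $k^K$. To first order in $\Omega$,
\[
A^K=-\Omega\,\beta(r)\sin^2\theta\,d\phi',\qquad\beta=\frac{r^2-2GI/r}{F}.
\]
At $\Omega=0$, equation \eqref{E:twistdef} thus becomes $2\,dw^K=2r^{-2}F\beta\cos\theta\,dr-F^2\beta'\sin\theta\,d\theta$. Its odd solution is
\[
w^K=\bigl(r-3m+GI/r^2\bigr)\cos\theta=x_3+G\chi_*+\mathcal O(G^2).\qedhere
\]
\end{proof}

Hypothesis (A3) allows us to continue $V_*$ and $\chi_*$ into $D$.

\begin{Lem}\label{L:newton}
The functions $V_0=-|x|^{-1}*\rho_0$ and $\chi_0=-2\partial_3(|x|*\rho_0)$ belong to $H^2_{\rm loc}(\R^3)\cap\cH^j$ for all $j$. They are even and odd, respectively, they coincide with $V_*$ and $\chi_*$ outside $D$, and
\begin{equation}\label{E:newton}
\Delta V_0=4\pi1_B\rho_0,\qquad\Delta\chi_0=4\partial_3V_0 .
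\end{equation}
\end{Lem}

\begin{proof}
The equations follow from $\Delta|x|=2/|x|$, and the regularity from \eqref{E:transmission}, applied after a cutoff in the case of $\chi_0$. For $x\notin\overline D$, we apply \eqref{E:centred} to $b(y)=|x-y|^{-1}$ and to $b(y)=|x-y|$. This gives $V_0=-M/|x|$ and $|x|*\rho_0=M|x|+I/(2|x|)$.
\end{proof}

\section{The twist equation in the core}\label{S:twist}

We begin with a transport equation. It can be solved with vanishing data on the whole of $\partial D$, and without loss of derivatives at the equator.

\begin{Lem}\label{L:transport}
There are $\epsilon_0,C>0$ with the following property. Let $X$ be an odd vector field on $\R^3$ with $\|X-e_3\|_{H^{s+1}(\R^3)}\le\epsilon_0$, and let $F\in H_0^{s+1}(D)$ be odd. Then $X\cdot\nabla p=F$ has exactly one solution $p=:T_XF$ in $H_0^{s+1}(D)$. It is even, and $\|T_XF\|_{H^{s+1}}\le C\|F\|_{H^{s+1}}$.
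\end{Lem}

\begin{proof}
The field $X$ is $C^1$-close to $e_3$. For $p\in H_0^1(D)$, integration by parts gives
\[
\int_D(X^3+x_3\dv X)\,p^2\,dx=-2\int_Dx_3\,p\,X\cdot\nabla p\,dx,
\]
and hence
\begin{equation}\label{E:poincare}
\|p\|_{L^2}\le C\|X\cdot\nabla p\|_{L^2}.
\end{equation}
This proves uniqueness, and uniqueness implies that the solution is even.

Suppose first that $X$ is smooth and $F\in C_c^\infty(D)$, say $\supp F\subset\{\varphi\le-c\}$ with $c>0$. Since $X^3\ge\frac12$, each integral curve $\gamma$ of $X$ crosses the plane $x_3=0$ exactly once, and we let this happen at parameter $0$. As $X$ is odd, $\gamma(-\tau)$ is the mirror image of $\gamma(\tau)$. Thus $F\circ\gamma$ is odd in $\tau$ and $\varphi\circ\gamma$ is even in $\tau$. The formula
\[
p(\gamma(\tau))=\int_{-\infty}^\tau F(\gamma(\tau'))\,d\tau'
\]
defines a smooth solution on $\R^3$. If $\gamma$ meets $\overline D$, then the part of $\gamma$ with $x_3^2\le\max q$ stays in a fixed ball. On that ball $(X\cdot\nabla)^2\varphi\ge1$ for small $\epsilon_0$, because $\partial_3^2\varphi=2$. Hence $\{\tau:\varphi(\gamma(\tau))\le-c\}$ is either empty or a symmetric interval, over which the integral of $F\circ\gamma$ vanishes. It follows that $\supp p\subset\{\varphi\le-c\}$, so $p\in C_c^\infty(D)$.

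We now apply \eqref{E:poincare} to $\partial^\alpha p$ for $|\alpha|\le s+1$. The commutator $\partial^\alpha(X\cdot\nabla p)-X\cdot\nabla\partial^\alpha p$ is a sum of products of derivatives of $\nabla X$ and $\nabla p$ of total order at most $s$. Its $L^2$ norm is therefore at most $C\|\nabla X\|_{H^s}\|\nabla p\|_{H^s}$, and
\[
\|p\|_{H^{s+1}}\le C\|F\|_{H^{s+1}}+C\epsilon_0\|p\|_{H^{s+1}}.
\]
For small $\epsilon_0$ this is the required bound, with $C$ independent of $c$. In the general case, we mollify $X$ with a radial kernel, approximate $F$ by odd functions in $C_c^\infty(D)$, and take a weak limit of the solutions in $H_0^{s+1}(D)$.
\end{proof}

In the next lemma, the correction to the potential is split into two parts. The part $v$ has the full elliptic regularity. The part $p$ has one derivative less and vanishes in the cavity.

\begin{Lem}\label{L:twist}
Let $X$ be as in Lemma~\ref{L:transport}. For even $F_1\in\cH^s(Q)$, odd $F_2\in\cH^{s+1}$ and $c\in\R^N$, the system
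\begin{equation}\label{E:lineartwist}
\Delta v=F_1\ \text{ in }Q,\qquad
\Delta\chi-4\partial_3v-4X\cdot\nabla p=F_2\ \text{ in }D,\qquad
\int_{B_j}\partial_1v\,dx=c_j\quad(1\le j\le N)
\end{equation}
has a solution
\[
(v,p,\chi)=\mathcal S_X(F_1,F_2,c)\in\cK^{s+2}\times H_0^{s+1}(B_0)\times\cK^{s+3}
\]
with $v$ and $p$ even and $\chi$ odd. The operator $\mathcal S_X$ is linear and bounded uniformly in $X$. The solution is weakly sequentially continuous as a function of $(X-e_3,F_1,F_2,c)$.
\end{Lem}

\begin{proof}
\emph{Step 1: the cavity.} We claim that the map
\[
P\mapsto\Bigl(\int_{B_j}\partial_1P\,dx\Bigr)_{j=1}^N=\Bigl(\int_{\partial B_j}P\,\nu_1\,dS\Bigr)_{j=1}^N
\]
from even harmonic polynomials to $\R^N$ is onto; here $\nu$ is the outer normal. By Walsh's theorem \cite{G95}, a function that is harmonic near a compact set with connected complement is a uniform limit of harmonic polynomials on that set. We apply this to the functions that equal an arbitrary constant multiple of $x_1$ near each $\overline B_j$. Averaging over $\Gamma$ does not change the integrals, so the range is dense and hence equal to $\R^N$.

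Using a fixed right inverse, we choose $P$ so that $v_1=\eta(\Delta^{-1}F_1+P)\in\cK^{s+2}$ satisfies the first and third conditions in \eqref{E:lineartwist}. If $N=0$, we set $v_1=0$. Let $F=F_2+4\partial_3v_1\in\cH^{s+1}$, which is odd. It remains to solve
\begin{equation}\label{E:reducedtwist}
\Delta\chi-4\partial_3v_2-4X\cdot\nabla p=F
\end{equation}
with $v_2=0$ in $Q$.

\emph{Step 2: the boundary.} We have $\zeta F\in H^{s+1}(D)$. We look for $\chi_1\in H^{s+3}(D)\cap H_0^2(D)$ such that
\[
F':=\zeta F-\Delta\chi_1\in H_0^{s+1}(D).
\]
In boundary normal coordinates, $\Delta$ is the sum of $\partial_\nu^2$, a smooth multiple of $\partial_\nu$, and a tangential operator of second order. Starting from $\chi_1=\partial_\nu\chi_1=0$ on $\partial D$, the conditions $\partial_\nu^jF'|_{\partial D}=0$ for $0\le j\le s$ therefore determine, one after the other, traces $\partial_\nu^{j+2}\chi_1\in H^{s+1/2-j}(\partial D)$. These are the trace spaces of $H^{s+3}(D)$. We obtain $\chi_1$ from a bounded right inverse of the trace map, and we replace it by its odd part. Now set
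\[
p=-\tfrac14\,\zeta\,T_XF'\in H_0^{s+1}(B_0).
\]
The remaining error is
\[
F'':=F-\Delta\chi_1+4X\cdot\nabla p=(1-\zeta)(F+F')-(X\cdot\nabla\zeta)\,T_XF' .
\]
It is odd, belongs to $\cH^{s+1}$, and is supported in $\supp(1-\zeta)$.

\emph{Step 3: the interior.} Let $\chi_2=\eta\Delta^{-1}F''\in\cK^{s+3}$. Then $F'''=F''-\Delta\chi_2$ is odd and supported in $\supp\nabla\eta$, near which $\Delta^{-1}F''$ is harmonic. So $F'''$ is smooth, and each of its Sobolev norms is bounded by a multiple of $\|F''\|_{L^2}$. The function
\[
J(x)=\int_{-\infty}^{x_3}F'''(x_1,x_2,\tau)\,d\tau
\]
is smooth and even. It has compact support in $D$, because each set $\{\varphi\le-c\}$ meets vertical lines in symmetric intervals. Define
\[
\psi=\eta\Delta^{-1}J,\qquad\chi_3=\partial_3\psi,\qquad v_2=\tfrac14(\Delta\psi-J).
\]
These functions belong to $C_c^\infty(D)$, $v_2$ vanishes near $\overline Q$, and $\Delta\chi_3-4\partial_3v_2=\partial_3J=F'''$. Hence \eqref{E:reducedtwist} holds with $\chi=\chi_1+\chi_2+\chi_3$, and we set $v=v_1+v_2$.

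Every step is linear and bounded uniformly in $X$, and $X$ enters only through $T_X$ and $X\cdot\nabla\zeta$. If $X_n-e_3\rightharpoonup X-e_3$ and $F_n'\rightharpoonup F'$, then $X_n\to X$ uniformly on $\overline D$. Every weak limit point $p$ of the bounded sequence $T_{X_n}F_n'$ then solves $X\cdot\nabla p=F'$. By uniqueness, $T_{X_n}F_n'\rightharpoonup T_XF'$. The convergence is also uniform, so the products with $X_n\cdot\nabla\zeta$ converge weakly in $H^{s+1}$ as well. This proves the last assertion.
\end{proof}

\section{The stress equation in the core}\label{S:stress}

Let $\Ein'$ be the linearization of $\Ein$ at the Euclidean metric $\delta$, let $e(u)$ be the symmetric part of $\nabla u$, and set $\mathbb C=4D^2W(\Id)$. By (A1), $\mathbb C$ is a positive definite isotropic elasticity tensor. At $U=0$ and $h=\delta$, the linearization of $\sigma$ with respect to $f=\id+u$ is $\mathbb Ce(u)$.

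The tensor $\Ein'(k)$ is always divergence free. Inside the matter, the displacement $u$ makes up for this restriction. In the empty region $E$, we add an auxiliary vector field $Y$, which will later be shown to vanish. Let
\[
\mathcal Y^1=\{Y\in H_0^1(Q):e(Y)=0\text{ on }B_1\cup\dots\cup B_N\},\qquad\mathcal Y=\mathcal Y^1\cap\cH^{s+1}(Q),
\]
where all fields are extended by zero to $D$. The last part of the following proof is a version of the classical representation of equilibrated stresses by Beltrami stress functions \cite{G72}; see \cite{BC17} for a related use of potentials to shield linearized gravitational fields.

\begin{Lem}\label{L:stress}
There is a bounded linear operator $\mathcal S$ that assigns to each even symmetric tensor field $S\in\cH^s$ even fields $(k,u,Y)\in\cK^{s+2}\times H^{s+1}(B)\times\mathcal Y$ such that
\begin{equation}\label{E:linearstress}
\Ein'(k)-8\pi1_B\,\mathbb Ce(u)-e(Y)=S\quad\text{in }D.
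\end{equation}
\end{Lem}

\begin{proof}
We use Korn's inequality and the existence and regularity theory for the Dirichlet and traction problems of linear elasticity \cite[Chapters~4 and~10]{M00}. By the Lax--Milgram theorem, there is a unique $Y\in\mathcal Y^1$ with
\[
\int_Q(S+e(Y)):e(Y')\,dx=0\quad\text{for all }Y'\in\mathcal Y^1 .
\]
In $E$ we have $\dv(S+e(Y))=0$, and $Y$ agrees with a Euclidean Killing field on each component of $\partial E$. Hence $Y\in\mathcal Y$.

Define $\tau$ on $\partial B$ by $\tau=(S+e(Y))|_E\,\nu$ on $\partial E$ and $\tau=0$ on $\partial D$, where $\nu$ is the outer normal of $B$. For each Euclidean Killing field $Z$,
\begin{equation}\label{E:equilibrated}
\int_{\partial B_j}\tau\cdot Z\,dS=0,\qquad j=0,\dots,N.
\end{equation}
For $j\ge1$, this follows by taking $Y'$ equal to $Z$ on $B_j$ and to zero on the other bodies. The sum of all $N+1$ integrals vanishes by the divergence theorem in $E$, which settles the case $j=0$. Now \eqref{E:equilibrated} is the solvability condition for the traction problems
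\[
\dv(S+8\pi\mathbb Ce(u))=0\ \text{ in }B_j,\qquad(S+8\pi\mathbb Ce(u))\nu=\tau\ \text{ on }\partial B_j .
\]
Let $u\in H^{s+1}(B)$ be the solution that is orthogonal to the Killing fields on each $B_j$. The tensor
\[
\widetilde S=S+e(Y)+8\pi1_B\,\mathbb Ce(u)\in\cH^s,
\]
extended by zero, is then divergence free on $\R^3$ in the sense of distributions.

Let $\bar k=-2\Delta^{-1}\widetilde S$ and $k_1=\bar k-(\tr\bar k)\delta$. Since $k_1-\frac12(\tr k_1)\delta=\bar k$ is divergence free, $\Ein'(k_1)=-\frac12\Delta\bar k=\widetilde S$. In three dimensions the Einstein tensor determines the curvature, so the linearized curvature of $k_1$ vanishes on $O$. As closed one-forms on $O$ are exact, Saint-Venant's theorem \cite{G72} gives $k_1=e(Z)$ on $O$ for a vector field $Z$, which we take orthogonal to the Killing fields. The identity
\[
\partial_i\partial_jZ_l=\partial_i(k_1)_{jl}+\partial_j(k_1)_{il}-\partial_l(k_1)_{ij}
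\]
and \eqref{E:transmission} give a bound for $Z$ in $H^{s+3}(O)$. We extend $Z$ across $D$ by a bounded extension operator and set $k=k_1-e(Z)$. Then $k$ vanishes on $O$, so $k\in\cK^{s+2}$, and $\Ein'(k)=\widetilde S$ because $\Ein'(e(Z))=0$. Averaging $(k,u,Y)$ over $\Gamma$ completes the proof.
\end{proof}

\section{Matching the core to the Kerr field}\label{S:matching}

Our unknown is $\xi=(\xi_1,\xi_2)$, where $\xi_1=(k,u,Y)$ and $\xi_2=(v,p,\chi)$ range over the Hilbert spaces of Lemmas~\ref{L:stress} and~\ref{L:twist}, with the parities stated there. We set
\begin{equation}\label{E:ansatz}
\begin{aligned}
U&=\widetilde U+Gp,&\qquad\widetilde U&=U_\Omega+G\bigl(V_0+\zeta(V^K-V_*)+v\bigr),\\
h&=h_\Omega+G(\zeta k^K+k),&w&=x_3+G\bigl(\chi_0+\zeta(\chi^K-\chi_*)+\chi\bigr),
\end{aligned}
\end{equation}
and $f=\id+u$. By Lemmas~\ref{L:kerr} and~\ref{L:newton}, the fields $(U,w,h)$ are $C^{1,1}$ near $\overline D$ and coincide with the Kerr fields outside $D$, whatever $\xi$ is.

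On $B_1,\dots,B_N$, we define $\rho$, and hence $\vartheta$, by \eqref{E:matter} with $\mu=\mu_j$. On $B_0$, we leave out equation \eqref{E:P} for now, since it will serve to define $\mu$. The system to be solved is
\begin{equation}\label{E:modified}
\begin{aligned}
\cE&=8\pi G\,1_B\,\sigma+G\,e(Y)\quad\text{in }D,&\qquad\cP&=4\pi G\,1_B\,\vartheta\quad\text{in }Q,\\
\cT&=0\quad\text{in }D,&\cF_j&=0\quad\text{for }1\le j\le N,
\end{aligned}
\end{equation}
where
\[
\cF_j:=\int_{B_j}\bigl(\vartheta\,\partial_1U-\tfrac12\langle\sigma,\partial_1h\rangle_h\bigr)\,d\mathrm{vol}_h
\]
measures the net force on $B_j$. Solving a relaxed system first, and removing the extra term by the Bianchi identity and a balance of forces, follows the pattern of \cite{ABS08,AS09}.

Let $X(\xi)$ be the sum of $e_3$ and an extension of $(\operatorname{grad}_hw-e_3)|_{B_0}$ to $\R^3$. We use a fixed bounded linear extension operator on $H^{s+1}$ that commutes with $\Gamma$. As $p$ vanishes outside $B_0$, we have the exact identity
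\[
\cT(U,w,h)=\cT(\widetilde U,w,h)-4G\,X(\xi)\cdot\nabla p .
\]
Consequently, \eqref{E:modified} is equivalent to \eqref{E:linearstress} and \eqref{E:lineartwist} with $X=X(\xi)$ and with the right-hand sides
\begin{align*}
S(\xi)&=\Ein'(k)-G^{-1}\cE(U,w,h)+8\pi1_B\bigl(\sigma-\mathbb Ce(u)\bigr),\\
F_1(\xi)&=\bigl(\Delta v-G^{-1}\cP(\widetilde U,w,h)+4\pi1_B\vartheta\bigr)\big|_Q,\\
F_2(\xi)&=\Delta\chi-4\partial_3v-G^{-1}\cT(\widetilde U,w,h),\\
c_j(\xi)&=\int_{B_j}\partial_1v\,dx-(G\mu_j)^{-1}\cF_j .
\end{align*}
Note that $p$ occurs only in $S$, and there with at most one derivative. These expressions have the required parities, because the operators are geometric, $W$ is isotropic, $\cP$ and $\cE$ are unchanged when $w$ changes sign, and $\cT$ is linear in $w$.

\begin{Lem}\label{L:estimates}
There are $\epsilon_1,C_1>0$ such that, for $\kappa\le\epsilon_1$ and $\|\xi\|\le\epsilon_1$,
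\begin{gather*}
\|S(\xi)\|_{\cH^s}\le C_1(\kappa+\|\xi_1\|^2),\qquad\|X(\xi)-e_3\|_{H^{s+1}}\le C_1\kappa,\\
\|F_1(\xi)\|_{\cH^s(Q)}+\|F_2(\xi)\|_{\cH^{s+1}}+|c(\xi)|\le C_1(\kappa+\|\xi_1\|).
\end{gather*}
For fixed $G$ and $\Omega$, the maps $S,F_1,F_2,c$ and $X-e_3$ are weakly sequentially continuous into these spaces.
\end{Lem}

\begin{proof}
Let $\Psi_0=(0,x_3,\delta)$ and $\Psi_\Omega=(U_\Omega,x_3,h_\Omega)=\Psi_0+\mathcal O(\Omega^2)$. We regard $\cE$, $\cP$ and $\cT$ as functions of $\Psi=(U,w,h)$ and $\Omega^2$, with $(w,h)\in\cH^{s+3}\times\cH^{s+2}$. By the algebra property, they are smooth near $(\Psi_0,0)$ with the following domains for $U$ and targets:
\[
\cE:\cH^{s+1}\to\cH^s,\qquad\cT:\cH^{s+2}\to\cH^{s+1},\qquad\cP:\cH^{j+2}\to\cH^j\quad(j=s-1,s).
\]
Let $\Phi$ be one of these maps. Since $\Phi(\Psi_\Omega,\Omega^2)=0$, we have for bounded $\widehat\Psi=(\widehat U,\widehat w,\widehat h)$
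\begin{equation}\label{E:taylor}
G^{-1}\Phi(\Psi_\Omega+G\widehat\Psi,\Omega^2)=\int_0^1D_\Psi\Phi(\Psi_\Omega+\tau G\widehat\Psi,\Omega^2)\widehat\Psi\,d\tau=D_\Psi\Phi(\Psi_0,0)\widehat\Psi+\mathcal O(\kappa).
\end{equation}
For $\cE$, $\cP$ and $\cT$, the linear term on the right is, respectively,
\[
\Ein'(\widehat h),\qquad\Delta\widehat U,\qquad\Delta\widehat w-4\partial_3\widehat U-\partial_i\widehat h_{i3}+\tfrac12\partial_3\tr\widehat h .
\]
Inside the brackets in \eqref{E:ansatz}, the terms containing $\zeta$ are $\mathcal O(\kappa)$ by Lemma~\ref{L:kerr}. Together with \eqref{E:newton}, this gives
\begin{align*}
G^{-1}\cE(U,w,h)&=\Ein'(k)+\mathcal O(\kappa)&&\text{in }\cH^s,\\
G^{-1}\cP(\widetilde U,w,h)&=4\pi1_B\rho_0+\Delta v+\mathcal O(\kappa)&&\text{in }\cH^s,\\
G^{-1}\cT(\widetilde U,w,h)&=\Delta\chi-4\partial_3v+\mathcal O(\kappa+\|k\|)&&\text{in }\cH^{s+1}.
\end{align*}
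Next, $H=\Id+2e(u)+\mathcal O(\kappa+\|u\|^2)$ in $H^s(B)$. By (A1),
\begin{equation}\label{E:sigma}
\sigma=\mathbb Ce(u)+\mathcal O(\kappa+\|u\|^2)\ \text{ in }H^s(B),\qquad\vartheta=\mu_j+\mathcal O(\kappa+\|u\|)\ \text{ in }H^s(B_j),\quad j\ge1.
\end{equation}
The bounds on $S$, $F_1$ and $F_2$ follow, and the bound on $X$ is immediate from \eqref{E:ansatz}.

If $N\ge1$, then $\Omega^2=\lambda G$. On $B_j$, the tensor $G^{-1}\partial_1h$ is then bounded, and Lemma~\ref{L:seed}(b) gives $G^{-1}\partial_1U=\partial_1V_{\rm in}-\lambda x_1+\partial_1v+\mathcal O(\kappa)$. Hence
\[
(G\mu_j)^{-1}\cF_j=\int_{B_j}(\partial_1V_{\rm in}-\lambda x_1+\partial_1v)\,dx+\mathcal O(\kappa+\|u\|),
\]
and (A4) yields the bound on $c$.

Finally, weak convergence of $\xi$ implies $C^2$ convergence on the closure of each piece, by compact embedding. So $c$ converges, and $S$, $F_1$, $F_2$ and $\operatorname{grad}_hw$ converge uniformly. Since they are bounded in the stated spaces, they converge weakly there.
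\end{proof}

\begin{Lem}\label{L:fixedpoint}
For small $\kappa$, the system \eqref{E:modified} has a solution with $\|\xi\|\le C\kappa$.
\end{Lem}

\begin{proof}
Let $C_2$ be a common bound for $\mathcal S$ and the operators $\mathcal S_X$. Set $R_1=2C_1C_2$ and $R_2=C_1C_2(1+R_1)$, and let
\[
\mathcal B=\{\xi:\|\xi_1\|\le R_1\kappa,\ \|\xi_2\|\le R_2\kappa\}.
\]
For small $\kappa$, Lemma~\ref{L:estimates} applies on $\mathcal B$, and we have $C_1\kappa\le\epsilon_0$ and $R_1^2\kappa\le1$. The map
\[
\xi\mapsto\Bigl(\mathcal S\bigl(S(\xi)\bigr),\ \mathcal S_{X(\xi)}\bigl(F_1(\xi),F_2(\xi),c(\xi)\bigr)\Bigr)
\]
is then defined on $\mathcal B$. Its two components have norms at most $C_1C_2(\kappa+R_1^2\kappa^2)\le R_1\kappa$ and $C_1C_2(\kappa+R_1\kappa)=R_2\kappa$, so it maps $\mathcal B$ into itself. It is weakly sequentially continuous by Lemmas~\ref{L:twist}--\ref{L:estimates}. The set $\mathcal B$ is closed, bounded and convex in a separable Hilbert space, hence compact and metrizable in the weak topology. The Schauder--Tychonoff theorem provides a fixed point.
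\end{proof}

\begin{Lem}\label{L:bianchi}
For small $\kappa$, this solution has $Y=0$.
\end{Lem}

\begin{proof}
The Bianchi identity $\dv_h\Ein(h)=0$ holds weakly for $C^{1,1}$ metrics, as one sees by mollification. The tensor $\Theta$ is Lipschitz, and \eqref{E:divTheta} and \eqref{E:modified} give $\dv_h\Theta=8\pi G\,1_B\,\vartheta\,dU$ in $Q$. We pair the first equation of \eqref{E:modified} with $\frac12\mathcal L_Yh$, where $\mathcal L$ is the Lie derivative, and integrate over $Q$. Since $Y\in H_0^1(Q)$, we obtain
\[
\int_Q\bigl\langle e(Y),\tfrac12\mathcal L_Yh\bigr\rangle_h\,d\mathrm{vol}_h
=8\pi\sum_{j=1}^N\int_{B_j}\bigl(\vartheta\,Y^i\partial_iU-\tfrac12\langle\sigma,\mathcal L_Yh\rangle_h\bigr)\,d\mathrm{vol}_h .
\]
On each $B_j$, the field $Y$ is a Euclidean Killing field that is invariant under the reflections in $x_2$ and $x_3$. It is therefore a constant multiple of $e_1$, and the $j$th term on the right is a multiple of $\cF_j=0$. On the other hand, $h=\delta+\mathcal O(\kappa)$ in $C^1$, so the left-hand side is at least $\|e(Y)\|_{L^2}^2-C\kappa\|Y\|_{H^1}^2$. Korn's inequality in $H_0^1(Q)$ now gives $Y=0$.
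\end{proof}

It remains to recover the density and the spacetime metric, and to determine the Killing fields.

\begin{proof}[Proof of Theorems~\ref{T:body} and~\ref{T:binary}]
Take the solution from Lemma~\ref{L:fixedpoint}. By Lemma~\ref{L:bianchi}, equations \eqref{E:E} and \eqref{E:T} hold in $D$, and \eqref{E:P} holds in $Q$.

\emph{The density.} On $B_0$ we define
\[
\rho:=e^{2U}\Bigl(\frac{\cP(U,w,h)}{4\pi G}-\tr_h\sigma\Bigr),
\]
so that \eqref{E:P} holds there too. By \eqref{E:taylor} with target $\cH^{s-1}$ and by \eqref{E:sigma},
\[
\rho=\rho_0+\frac1{4\pi}\Delta(v+p)+\mathcal O(\kappa)=\rho_0+\mathcal O(\kappa)\quad\text{in }H^{s-1}(B_0)\subset C^\ell(\overline B_0).
\]
The displacement $u$ has a $C^1$-small extension to $\R^3$, so $f$ is an embedding of $\overline B$. On $f(B_0)$ we set $\mu=(\rho/n-W(H))\circ f^{-1}$. This function is positive and of class $C^\ell$. Since $\sigma$ does not involve $\mu$, the constitutive law \eqref{E:matter} now holds on all of $B$. The estimates in (iii) follow from $\|\xi\|\le C\kappa$ and \eqref{E:sigma}. They imply the dominant energy condition, because $\min\rho_0>0$.

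\emph{The metric.} By \eqref{E:T}, the Lipschitz two-form $-2\Omega e^{-4U}{*_h}dw$ is closed near $\overline D$, and it equals $dA^K$ outside $D$. Let $A_0=A_\Omega+\zeta(A^K-A_\Omega)$. Then
\[
\beta:=-2\Omega e^{-4U}{*_h}dw-dA_0
\]
is closed and Lipschitz, vanishes outside $D$, and is $\mathcal O(G)$ in $\cH^{s+1}$. Let $A_1=-\Delta^{-1}d^*\beta$, where $d^*$ is the Euclidean codifferential. Then $dA_1=\beta$, and $A_1\in H^2_{\rm loc}\cap\cH^{s+2}\cap H^{s+2}(O)$ by \eqref{E:transmission}. On $O$ we have $A_1=d\psi$ with $\psi\in H^{s+3}(O)$ of mean zero. We extend $\psi$ across $D$ by a bounded extension operator and set $A=A_0+A_1-d\psi$. This form satisfies \eqref{E:twistdef}, equals $A^K$ outside $D$, and differs from $A_0$ by $\mathcal O(G)$ in $\cK^{s+2}$.

We define $g$ by \eqref{E:metric} on $\R\times D$ and by $g=g^K$ elsewhere. It solves \eqref{E:einstein} and satisfies (i) and (ii). After undoing the rotation in \eqref{E:coords}, $g$ is uniformly close to the Minkowski metric on $\R^4$. Hence the level sets of $t$ are Cauchy surfaces, which completes (iii).

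\emph{The Killing fields.} Let $Z$ be a $C^1$ Killing field. Differentiating Killing's equation expresses $\partial^2Z$ linearly in $Z$ and $\partial Z$, with the Christoffel symbols and their first derivatives as coefficients. Thus $Z\in C^{1,1}_{\rm loc}$. These coefficients are $\mathcal O(\sqrt\kappa)$ near $\R\times\overline D$, so that
\begin{equation}\label{E:killing}
|\partial^2Z|\le C\sqrt\kappa\,(|Z|+|\partial Z|)
\end{equation}
there. The local flow of $Z$ consists of isometries and preserves the support $\R\times\overline B$ of the Einstein tensor. Hence $Z$ is tangent to $\R\times\partial B$.

On a connected open part of a Kerr spacetime with $m>0$ and $a\ne0$, every Killing field is a constant linear combination of the stationary and the axial one; see \cite{ON95}. Outside $\R\times\overline D$, we therefore have $Z=\alpha_1\partial_t+\alpha_2Z_0$, where $Z_0=x_1\partial_2-x_2\partial_1$. Suppose that $\alpha_2\ne0$. After subtracting $\alpha_1\partial_t$ and rescaling, we may assume that $Z=Z_0$ there. Since $\partial^2Z_0=0$, inequality \eqref{E:killing} and Gronwall's lemma along lines parallel to the $x_1$-axis give $|Z-Z_0|\le C\sqrt\kappa$ on $\R\times\overline D$. If $B$ is not rotationally invariant, then $Z_0$ is transversal to $\partial B$ at some point. For small $\kappa$, this contradicts the tangency of $Z$. Hence $\alpha_2=0$. The Killing field $Z-\alpha_1\partial_t$ then vanishes outside $\R\times\overline D$, and by \eqref{E:killing} it vanishes everywhere.

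Finally, $\partial_t$ is spacelike far from the axis and has no closed orbits, so it is neither a stationary nor an axial Killing field. This proves (iv).
\end{proof}

\section{Conclusions and open problems}\label{S:conclusions}

We have shown that helical symmetry is compatible with asymptotic flatness for elastic matter with a prescribed stored energy. In non-rotating coordinates, the solutions are periodic in time with period $2\pi/|\Omega|$. They are stationary outside the matter, as \cite{AS18,BST10} lead one to expect, but the stationary Killing field does not extend through it.

The solutions are special. The density on $B_0$ is prescribed only up to $\mathcal O(\kappa)$, and its correction is part of the unknown; the same is true of the relaxed shapes $f(B_j)$. Our results are therefore consistent with the expectation that a generic triaxial body radiates. We have not addressed uniqueness or stability, nor the problem of a binary without a shell that is sustained by incoming waves.

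The equatorial reflection symmetry and the form of $D$ in (A2) are used in an essential way in Lemma~\ref{L:transport}, and we do not know whether they can be removed. Our smallness threshold depends on $\ell$, so piecewise $C^\infty$ solutions would require estimates that are uniform in the order of differentiability. It would also be interesting to know whether a body of constant density can be made non-radiating through its shape and cavities alone, and whether similar states exist in strong fields.

\end{document}
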